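\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\F{\mathbb F}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\MU{\mathit{MU}}
\def\MSU{\mathit{MSU}}
\def\SU{\mathit{SU}}
\def\Fer{\mathcal P}
\def\ge{\geqslant}
\def\le{\leqslant}

\begin{document}

\title[Multiplications in $c_1$-spherical bordism]{Multiplications in $c_1$-spherical bordism and the coefficients of its formal group law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
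Chernykh and Panov proved that the coefficients of the formal group law of $c_1$-spherical bordism $W$ never generate the ring $W_*$ if the multiplication is $\SU$-bilinear. We classify the commutative multiplications on $W$, with no linearity assumption, by their formal groups, and find all those for which the coefficients do generate. They exist: $W$ is equivalent to the quotient of $\MU$ by $[\C P^1]^2-[\C P^2]$. On the other hand, we show that generation fails whenever the forgetful homomorphism $\MSU_*\to W_*$ is multiplicative, and give the sharp lower bound for the index of the generated subring in every dimension. For $\SU$-bilinear multiplications we determine exactly which sets of primes can be inverted to restore generation. This answers a question of Chernykh.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{$c_1$-spherical structure} on a stably complex manifold $M$ is a presentation of the line bundle $\det\mathcal TM$ as a pullback of the tautological bundle over $\C P^1$. Manifolds with this structure define \emph{$c_1$-spherical bordism}. Its Thom spectrum $W$ comes with forgetful maps
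\[
  \MSU\xrightarrow{\ \iota\ }W\xrightarrow{\ j\ }\MU .
\]
The coefficient groups $W_*$ first appeared in the computation of the torsion of $\MSU_*$ by Conner and Floyd~\cite{CF}, and the theory itself is due to Stong~\cite{St}.

The subgroup $W_*\subset\MU_*$ is not closed under the cartesian product, so a ring structure on $W$ has to be chosen. By a \emph{multiplication} we mean a map $W\wedge W\to W$ which is commutative and associative up to homotopy and has the standard unit. It is \emph{$\SU$-bilinear} if it is an $\MSU$-module map in each variable. Every multiplication admits \emph{complex orientations}, and an orientation determines a formal group law
\[
  F_W(u,v)=u+v+\sum_{i,j\ge1}\omega_{ij}u^iv^j .
\]
Let $A\subset W_*$ be the subring generated by the $\omega_{ij}$. We call the orientation \emph{generating} if $A=W_*$.

The study of $F_W$ was begun by Buchstaber~\cite{Bu}. Completing and extending his results, Chernykh and Panov proved that an $\SU$-bilinear multiplication has no generating orientation, although $A[\frac12]=W_*[\frac12]$ for a suitable orientation \cite[Theorems~3.12 and~3.13]{CP}. Chernykh~\cite{Ch} then computed the ring $W_*$ for every $\SU$-bilinear multiplication and proved that $F_W$ is Landweber exact. He also proved Buchstaber's assertion that $W[\Fer^{-1}]$ has a generating orientation, where $\Fer$ is the set of Fermat primes greater than~$3$, and asked whether this orientation can be chosen to come from~$W$. For an algebraic treatment of products in cobordism defined by projections, see~\cite{BBNY}.

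Here we solve the generation problem for arbitrary multiplications, and strengthen the theorem of Chernykh and Panov to a sharp quantitative statement under a weaker hypothesis.

In Section~\ref{typesect} we characterise the spectrum $W$ by its homotopy and homology groups and one congruence modulo~$12$ (Theorem~\ref{recog}). It follows that
\[
  W\simeq\MU/[V],\qquad [V]=[\C P^1]^2-[\C P^2],
\]
so $W$ is equivalent to a bordism theory with a single Baas--Sullivan singularity~\cite{Ba} (Corollary~\ref{quot}).

In Section~\ref{multsect} we classify all multiplications on~$W$. A graded formal group law occurs on $W$ if and only if its ring is additively isomorphic to $W_*$, it is Landweber exact, and $\omega_{11}^2+8\omega_{12}$ is a generator modulo $12$ (Theorem~\ref{class}). For the multiplications which have a generating orientation at each prime separately we give a complete set of numerical invariants (Theorem~\ref{local}). Those with a generating orientation over $\Z$ fall into isomorphism classes indexed by the integers (Corollary~\ref{gener}). Thus the nongeneration theorem is false without a hypothesis on the multiplication.

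In Section~\ref{SUsect} we show that it is enough to assume that $\MSU_*\to W_*$ is a ring homomorphism. In this case every orientation satisfies
\[
  [W_{2d}:A_{2d}]\ \ge\ \prod_{p\in\Fer}\Bigl(\frac{p-1}2\Bigr)^{\sum_{i\ge1}\rho(d-i(p-1))},
  \qquad \rho(d)=\operatorname{rank}W_{2d},
\]
and for each $\SU$-bilinear multiplication a single orientation attains the bound in all dimensions (Theorem~\ref{index}). Finally, Theorem~\ref{loc} lists the sets of primes whose inversion makes an orientation of an $\SU$-bilinear multiplication generating. Inverting $3$ alone is enough, and the answer to Chernykh's question is positive.

The proof of Theorem~\ref{recog} is a cell-by-cell argument in the spirit of Priddy's construction of $BP$~\cite{Pr}. Integrally it meets determinant obstructions of the kind familiar from Zabrodsky's work on the genus~\cite{Za}. The congruence in Proposition~\ref{bilin} is due to Buchstaber, Chernykh and Panov.

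\section{The homotopy type of $W$}\label{typesect}

Spectra, maps and ring structures are all taken in the stable homotopy category. Homology has integer coefficients unless stated otherwise.

\subsection{Even spectra and the groups $W_*$}

\begin{definition}
A connective spectrum $X$ is \emph{even} if the groups $\pi_n(X)$ and $H_n(X)$ are free of finite rank and vanish for odd~$n$.
\end{definition}

An even spectrum $X$ has a cell structure whose cells form a basis of $H_*(X)$. We write $X^{(n)}$ for its skeleta. The Hurewicz homomorphism $h\colon\pi_{2k}(X)\to H_{2k}(X)$ is injective, and its cokernel $C_k(X)$ is finite. A map from a skeleton of $X$ to another even spectrum extends to $X$, since the obstructions lie in odd homotopy groups.

\begin{lemma}[{\cite[Lemma~VII.3.2]{Ru}, \cite[Lemma~1.5]{CP}}]\label{detect}
For even spectra $X,Y,Z$, a map $X\wedge Y\to Z$ is determined by the pairing $\pi_*(X)\otimes\pi_*(Y)\to\pi_*(Z)$ which it induces. In particular, a map of even ring spectra inducing a ring homomorphism on homotopy groups is a ring map.
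\end{lemma}

By \cite[Section~2]{CP}, there is an equivalence of $\MSU$-modules $W\simeq\MSU\wedge\Sigma^{-2}\C P^2$, under which $\iota$ is induced by the bottom cell, and $j$ is the inclusion of a wedge summand. Hence $W$ is even, and for $a\in W_{2k}$ the class $h(a)$ is divisible by an integer if and only if all Chern numbers of $a$ are.

Let $\alpha_{ij}$ be the coefficients of the formal group law $F_U$ of complex cobordism, so that $\alpha_{11}=-[\C P^1]$ and $\alpha_{12}=[V]$. The groups $W_2$ and $W_4$ are infinite cyclic with generators
\[
  x_1=[\C P^1],\qquad x_2=9[\C P^1]^2-8[\C P^2]=\alpha_{11}^2+8\alpha_{12}.
\]
The Chern numbers of $x_2$ are $c_1^2=0$ and $c_2=12$. The Conner--Floyd operation $\partial$, which dualises $c_1$, takes values in $W$ and satisfies $\partial^2=0$, $\partial\iota=0$, $\partial x_1=2$ and $\partial x_2=0$.

Put $m_k=p$ if $k+1$ is a power of a prime $p$, and $m_k=1$ otherwise. The characteristic number $s_k$ vanishes on the decomposables of $\MU_*$ and maps $\MU_{2k}$ onto $m_k\Z$.

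\begin{theorem}[{\cite[Chapter~X]{St}, \cite[Theorem~2.21]{CP}, \cite[Theorem~2.1]{Ch}}]\label{known}
The $\SU$-bilinear multiplications on $W$ are
\begin{equation}\label{starq}
  a*_qb=ab+(2[V]+qx_2)\,\partial a\,\partial b,\qquad q\in\Z .
\end{equation}
There are classes $x_k\in W_{2k}$, $k\ge3$, with $s_k(x_k)=\pm m_km_{k-1}$, such that $(W_*,*_q)$ is the ring
\[
  P_q=\Z[x_1,x_2,x_3,\dots]/\bigl(x_1^2-(4q+1)x_2\bigr).
\]
\end{theorem}

The monomials $x_1^{i_1}x_2^{i_2}\cdots$ with $i_1\le1$ form a basis of $P_q$. Therefore the ranks $\rho(d)$ of $W_{2d}$ are given by
\begin{equation}\label{series}
  \sum_d\rho(d)t^d=(1+t)\prod_{k\ge2}\frac1{1-t^k}=(1-t^2)\prod_{k\ge1}\frac1{1-t^k}.
\end{equation}
We write $P^{(k)}$ for the subring of $P_q$ generated by $x_1,\dots,x_k$. For $k\ge2$ it is additively a direct summand.

\subsection{A characterisation of $W$}

\begin{theorem}\label{recog}
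Let $X$ be an even spectrum with $\pi_*(X)\cong W_*$ as graded abelian groups. Let $f\colon W\to X$ be any map taking $1$ to a generator of $\pi_0(X)$. Then $X\simeq W$ if and only if $f_*(x_2)$ is congruent modulo $12$ to a generator of $\pi_4(X)\cong\Z$.
\end{theorem}

We need three lemmata. The first is a case of the classification of generating tuples of a finite abelian group~\cite{DG}.

\begin{lemma}\label{lift}
Let $H$ and $H'$ be free abelian groups of the same finite rank $n\ge1$, and let $\alpha\colon H\to C$ and $\beta\colon H'\to C$ be epimorphisms onto a finite group. Suppose that the largest integer $d$ with $\ker\alpha\subset dH$ divides~$6$. Then $\alpha=\beta\varphi$ for an isomorphism $\varphi\colon H\to H'$.
\end{lemma}

\begin{proof}
Choose a basis $e_1,\dots,e_n$ of $H$ such that $\ker\alpha$ is spanned by the elements $d_ie_i$, where $d=d_1\mid d_2\mid\dots\mid d_n=N$. Choose any basis of~$H'$.

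Two epimorphisms from $(\Z/p^a)^n$ onto the same module differ by an automorphism. Indeed, for each of them there is a basis consisting of lifts of a fixed minimal generating set and elements of the kernel. Applying this at each prime dividing $N$, we get an isomorphism $T\colon H/N\to H'/N$ with $\beta T=\alpha$.

The only units modulo $d$ are $\pm1$. Hence there is a unit $t\in\Z/N$ with $t\equiv1\pmod d$ and $t\det T=\pm1$. The automorphism of $H/N$ which multiplies $e_1$ by $t$ and fixes the other $e_i$ preserves~$\alpha$. Composing $T$ with it, we may assume that $\det T=\pm1$. Then $T$ lifts to an isomorphism $\varphi$, because $SL_n(\Z)\to SL_n(\Z/N)$ is onto.
\end{proof}

\begin{lemma}\label{content}
For $k\ne2$, an integer $d$ such that $h(W_{2k})\subset dH_{2k}(W)$ divides~$6$.
\end{lemma}

\begin{proof}
Write $k=i_1+2i_2$ with $i_1\le1$. Since $\partial x_2=0$, formula~\eqref{starq} shows that the cartesian product $x_1^{i_1}x_2^{i_2}$ lies in $W_{2k}$. Its Chern number $c_k$ is $2^{i_1}12^{i_2}$, and $d$ divides this number. This settles the cases $k\le1$. For $k\ge3$, the integer $d$ also divides $s_k(x_k)=\pm m_km_{k-1}$, which is square-free.
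\end{proof}

\begin{lemma}\label{twelve}
Let $X$ be even, and let $f,g\colon W\to X$ satisfy $f_*(1)=g_*(1)$. Then $f_*(x_2)\equiv g_*(x_2)$ modulo $12\pi_4(X)$.
\end{lemma}

\begin{proof}
The spectrum $\MSU$ has $4$-skeleton $S^0\cup e^4$, and $\iota$ takes the class of the $4$-cell to a generator $z$ of $H_4(W)\cong\Z$. The restriction of $(f-g)\iota$ to this skeleton factors through $S^4$. Hence $(f-g)_*z=h(y)$ for some $y\in\pi_4(X)$. The Chern numbers of $x_2$ show that $h(x_2)=\pm12z$. As $h$ is injective, $(f-g)_*x_2=\pm12y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recog}]
If there is an equivalence $g\colon W\to X$, we may change its sign so that $g_*(1)=f_*(1)$. The congruence then follows from Lemma~\ref{twelve}.

Conversely, assume the congruence. We construct compatible maps $g_k\colon W^{(2k)}\to X$ which induce isomorphisms on homology in dimensions at most $2k$. Let $g_0$ be the restriction of~$f$. Given $g_{k-1}$, extend it to a cellular map $g\colon W\to X$. This map restricts to an equivalence of $(2k-2)$-skeleta. The exact sequence
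\[
  \pi_{2k}(X)\xrightarrow{\ h\ }H_{2k}(X)=\pi_{2k}\bigl(X/X^{(2k-2)}\bigr)\longrightarrow
  \pi_{2k-1}\bigl(X^{(2k-2)}\bigr)\longrightarrow0
\]
and its analogue for $W$ show that $g$ induces an isomorphism $C_k(W)\to C_k(X)$.

We claim that there is an isomorphism $\varphi\colon H_{2k}(W)\to H_{2k}(X)$ congruent to $g_*$ modulo the image of~$h$. If $k\ne2$, apply Lemma~\ref{lift} to the projection $\beta\colon H_{2k}(X)\to C_k(X)$ and to $\alpha=\beta g_*$. Here $\ker\alpha=h(W_{2k})$, so the hypothesis holds by Lemma~\ref{content}. If $k=2$, then $C_2(X)\cong C_2(W)\cong\Z/12$, so $h\colon\Z\to\Z$ is multiplication by $\pm12$ for both spectra. Thus $g$ has the same degree on $H_4$ as on $\pi_4$, up to sign. By Lemma~\ref{twelve} and our assumption this degree is $\pm1$ modulo $12$, and the claim follows.

Write $\varphi-g_*=h\gamma$ with $\gamma\colon H_{2k}(W)\to\pi_{2k}(X)$. The homomorphism $\gamma$ defines a map from the wedge of spheres $W^{(2k)}/W^{(2k-2)}$ to~$X$. Adding this map to $g|_{W^{(2k)}}$ gives an extension $g_k$ of $g_{k-1}$ which induces $\varphi$ in dimension~$2k$.

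The maps $g_k$ extend to a map $W\to X$. It is a homology isomorphism of connective spectra, hence an equivalence.
\end{proof}

For $[M]\in\MU_4$, let $\MU/[M]$ be the cofibre of multiplication by $[M]$.

\begin{corollary}\label{quot}
We have $\MU/[M]\simeq W$ if and only if $[M]$ is indivisible in $\MU_4$ and $c_2[M]\equiv\pm1\pmod{12}$. In particular, $W\simeq\MU/[V]$.
\end{corollary}

\begin{proof}
Indivisibility is necessary because $W_4\cong\Z$. So let $[M]=a\alpha_{11}^2+b\alpha_{12}$ with $\gcd(a,b)=1$. Its Chern numbers are $c_1^2=8a-b$ and $c_2=4a+b$. The ring $\MU_*/p$ is a domain for each $p$, so $\pi_*(\MU/[M])=\MU_*/([M])$ is torsion-free. By~\eqref{series} it has the ranks of $W_*$. Its component of dimension $4$ is identified with $\Z$ by $\alpha_{11}^2\mapsto b$, $\alpha_{12}\mapsto-a$. The composite $W\to\MU\to\MU/[M]$ takes $x_2$ to $b-8a\equiv c_2[M]\pmod{12}$. Hence the congruence is necessary by Theorem~\ref{recog}.

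Suppose it holds. The greatest common divisor of $8a-b$ and $4a+b$ divides $12$, so it equals~$1$. Thus $h[M]$ is nonzero in each domain $H_*(\MU;\F_p)$, and $\MU/[M]$ is even. Theorem~\ref{recog} now gives the equivalence. Finally, $c_2[V]=1$.
\end{proof}

\begin{remark}
The composite $W\to\MU\to\MU/[V]$ is not itself an equivalence, since $s_4(W_8)=10\Z$ and $s_4(\MU_8)=5\Z$. The congruence in Theorem~\ref{recog} is not automatic: the class $[\C P^1]^2+[\C P^2]$ has Chern numbers $17$ and $7$, so the corresponding quotient of $\MU$ is even and has the homotopy groups of $W$, but is not equivalent to~$W$.
\end{remark}

\section{Multiplications on $W$ and their formal group laws}\label{multsect}

We now combine Theorem~\ref{recog} with Landweber's exact functor theorem. Two multiplications are \emph{isomorphic} if they define isomorphic ring spectra.

\subsection{The classification}

We first recall some standard facts, see~\cite[Part~II]{Ad}. Complex orientations of a commutative ring spectrum $E$ correspond to ring maps $\theta\colon\MU\to E$. The induced homomorphism $\theta\colon\MU_*\to E_*$ classifies the formal group law. We have $\MU_*=\Z[a_1,a_2,\dots]$, where $a_1=\alpha_{11}$, $a_2=\alpha_{12}$, and $a_k$ is an integral linear combination of the $\alpha_{ij}$ with $i+j=k+1$, such that $\alpha_{ij}\equiv\binom{k+1}i\frac1{m_k}a_k$ modulo decomposables.

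Given one orientation $w$, the others are the series $w+\sum_{k\ge1}c_kw^{k+1}$ with arbitrary $c_k\in E_{2k}$. Such a change replaces the formal group law by a strictly isomorphic one, and replaces $\theta$ by a homomorphism $\theta'$ with
\begin{equation}\label{change}
  \theta'(a_k)\equiv\theta(a_k)+m_kc_k\quad\text{modulo decomposables.}
\end{equation}
If $c_i=0$ for $i<k$, then \eqref{change} is an equality and $\theta'(a_i)=\theta(a_i)$ for $i<k$.

For a prime $p$, let $v_n$ be the coefficient of $u^{p^n}$ in the $p$-series of $F_U$. Then
\begin{equation}\label{vn}
  v_n\equiv(p^k-1)a_k\quad\text{modulo decomposables},\qquad k=p^n-1.
\end{equation}
Moreover, $v_1=\alpha_{11}$ for $p=2$ and $v_1=\alpha_{11}^2+8\alpha_{12}$ for $p=3$. A formal group law classified by $\theta\colon\MU_*\to R$ is \emph{Landweber exact} if $p,\theta(v_1),\theta(v_2),\dots$ is a regular sequence in $R$ for each~$p$. This condition is invariant under strict isomorphism. If it holds and $R$ is evenly graded, then $\MU_*(-)\otimes_{\MU_*}R$ is a homology theory, represented by a commutative ring spectrum with an orientation inducing $\theta$; see \cite{La} and \cite[\S2.1]{HS}.

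\begin{theorem}\label{class}
Let $F$ be a graded formal group law with coefficients $\omega_{ij}$ over a commutative graded ring~$R$. The pair $(R,F)$ is isomorphic to $(W_*,F_W)$ for some multiplication and orientation of $W$ if and only if the following conditions hold:
\begin{itemize}
\item[(1)] $R\cong W_*$ as graded abelian groups;
\item[(2)] $F$ is Landweber exact;
\item[(3)] $\omega_{11}^2+8\omega_{12}$ is congruent modulo $12$ to a generator of $R_4$.
\end{itemize}
Two multiplications on $W$ are isomorphic if and only if there is an isomorphism of their graded coefficient rings under which their formal group laws become strictly isomorphic.
\end{theorem}

\begin{proof}
Fix a multiplication and an orientation $\theta\colon\MU\to W$. Condition (1) is trivial. Lemma~\ref{twelve}, applied to $\theta j$ and the identity of $W$, gives
\begin{equation}\label{mod12}
  \theta(a_1^2+8a_2)\equiv x_2\pmod{12W_4},
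\end{equation}
which proves~(3). To prove (2), consider the ring $\pi_*(\MU\wedge W)$. It is free over $\MU_*$, because $H_*(W)$ is free and concentrated in even dimensions. So the image of $F_U$ in this ring is Landweber exact. That image is strictly isomorphic to the image of $F_W$, since the two laws come from two orientations of $\MU\wedge W$. As $\pi_*(\MU\wedge W)=W_*[b_1,b_2,\dots]$ is free over $W_*$, the law $F_W$ is Landweber exact.

Conversely, assume (1)--(3), and let $\theta\colon\MU\to E$ be the oriented ring spectrum associated with $(R,F)$. It is connective and of finite type. For each $p$ the groups
\[
  H_*(E;\F_p)=E_*(H\F_p)=H_*(\MU;\F_p)\otimes_{\MU_*}R
\]
vanish in odd dimensions. Hence $E$ is even. The map $\theta j\colon W\to E$ takes $x_2$ to $\omega_{11}^2+8\omega_{12}$, so $E\simeq W$ by Theorem~\ref{recog}. We may assume that the equivalence preserves the unit, and use it to transfer the multiplication and the orientation to~$W$.

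In the last assertion, necessity is clear. For sufficiency, we may change an orientation so that the given ring isomorphism $\sigma$ satisfies $\sigma\theta=\theta'$. By (2), each of the two structures identifies $W_*(-)$ with $\MU_*(-)\otimes_{\MU_*}W_*$. Thus $\sigma$ extends to an automorphism of the homology theory $W_*(-)$. By Adams' representability theorem it is induced by a self-equivalence of $W$, and this is a ring map by Lemma~\ref{detect}.
\end{proof}

\begin{corollary}\label{normal}
For any multiplication $*$ on $W$ there is an integer $q=q(*)$ such that $x_1*x_1=(4q+1)x_2$, and there is an orientation with
\[
  \theta(a_1)=x_1,\qquad\theta(a_2)=-2qx_2 .
\]
\end{corollary}

\begin{proof}
Write $x_1*x_1=bx_2$, $\theta(a_1)=n_1x_1$ and $\theta(a_2)=n_2x_2$. By \eqref{mod12}, $bn_1^2+8n_2\equiv1\pmod{12}$. So $n_1$ is odd and $b=4q+1$. By \eqref{change} we may arrange that $n_1=1$. Then $n_2\equiv-2q\pmod3$, and a second use of \eqref{change} gives $n_2=-2q$.
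\end{proof}

We call such an orientation \emph{normalised}. It satisfies $\theta(a_1^2+2a_2)=x_2$, so $A$ contains $W_2$ and $W_4$. The integer $q$ is determined by $|4q+1|$, and is therefore an invariant of the graded ring.

\subsection{Multiplications with a generating orientation}

For a subring $\Lambda\subset\Q$, an orientation of the localisation $W_\Lambda$ is \emph{generating} if $\MU_*\otimes\Lambda\to W_*\otimes\Lambda$ is onto. A multiplication is \emph{locally generated} if $W_{(p)}$ has a generating orientation for every prime~$p$.

\begin{construction}\label{eps}
Suppose that the ring $(W_*,*)$ is isomorphic to $P_q$. Its group of indecomposables in dimension $2k$, $k\ge3$, is infinite cyclic. Choose generators $z_k$ of these groups. An orientation of $W_\Lambda$ defines numbers $n_k\in\Lambda$ by
\[
  \theta(a_k)\equiv n_kz_k\quad\text{modulo decomposables},\qquad k\ge3 .
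\]
By \eqref{change}, the class of $n_k$ modulo $m_k\Lambda$ is independent of the orientation, and all the $n_k$ can be prescribed arbitrarily within their classes by a normalised orientation. If an orientation is generating, then each $n_k$ is a unit of~$\Lambda$. For normalised orientations the converse holds, by induction on the dimension.

For $\Lambda=\Z$, we denote by $\varepsilon_k(*)$ the class of $n_k$ in $\Z/m_k$, taken up to sign. It depends only on the isomorphism class of~$*$.
\end{construction}

\begin{lemma}\label{locgen}
A multiplication $*$ is locally generated if and only if $(W_*,*)\cong P_q$, where $q=q(*)$, and $\varepsilon_k(*)$ is invertible modulo $m_k$ for all $k\ge3$.
\end{lemma}

\begin{proof}
Let $*$ be locally generated. In each dimension the group of indecomposables is cyclic at every prime, hence cyclic. So there is an epimorphism $P_q\to(W_*,*)$, and it is an isomorphism by comparison of ranks.

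Now suppose $(W_*,*)\cong P_q$, and take $\Lambda=\Z_{(p)}$ in Construction~\ref{eps}. If $m_k\ne p$, then $n_k$ can be made equal to~$1$. If $m_k=p$, then $n_k$ is a unit exactly when $\varepsilon_k(*)$ is invertible. This proves both implications.
\end{proof}

\begin{theorem}\label{local}
The invariants $q$ and $\varepsilon_k$ define a bijection from the set of isomorphism classes of locally generated multiplications on $W$ to
\[
  \Z\times\prod_{k\ge3}(\Z/m_k)^\times/\{\pm1\}.
\]
A multiplication has a generating orientation if and only if it is locally generated and $\varepsilon_k=\pm1$ for all~$k$.
\end{theorem}

\begin{proof}
The second assertion follows from Construction~\ref{eps} and Lemma~\ref{locgen}.

\emph{Surjectivity.} Given $q$ and integers $n_k$ prime to $m_k$, define $\theta\colon\MU_*\to P_q$ by
\[
  a_1\mapsto x_1,\qquad a_2\mapsto-2qx_2,\qquad a_k\mapsto n_kx_k\quad(k\ge3).
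\]
Condition (1) of Theorem~\ref{class} is clear, and (3) holds because $\theta(a_1^2+8a_2)=(1-12q)x_2$. We check (2) as in \cite[Theorem~2.2]{Ch}. The ring $P_q$ is torsion-free. For $p=2$ we have $P_q/2=\F_2[x_1,x_3,\dots]$ and $\theta(v_1)=x_1$. For $p=3$ we have $\theta(v_1)\equiv x_2$, and $P_q/3$ is free over $\F_3[x_2]$. In all other cases $k=p^n-1\ge3$. By~\eqref{vn}, $\theta(v_n)$ is then congruent modulo $p$ to $-n_kx_k$ plus an element of $P^{(k-1)}$. The preceding terms of the sequence lie in $P^{(k-1)}$ and $n_k$ is invertible modulo $p$, so $\theta(v_n)$ is not a zero divisor modulo these terms. Thus $\theta$ is realised on $W$. The resulting multiplication is locally generated by Lemma~\ref{locgen}, and has the prescribed invariants.

\emph{Injectivity.} Two multiplications with the same invariants, equipped with normalised orientations, give homomorphisms $\theta,\theta'\colon\MU_*\to P_q$ which agree on $a_1$ and $a_2$. Suppose they agree on $a_1,\dots,a_{k-1}$, where $k\ge3$. Write
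\[
  \theta(a_k)=nx_k+y,\qquad\theta'(a_k)=n'x_k+y',\qquad y,y'\in P^{(k-1)}_{2k}.
\]
Here $n'\equiv\pm n$, and $n$ is invertible modulo $m_k$. Choose $y''\in P^{(k-1)}_{2k}$ with $ny''\equiv y'-y\pmod{m_k}$. Let $\sigma$ be the automorphism of $P_q$ which takes $x_k$ to $\pm x_k+y''$ and fixes the other generators. Then $\sigma\theta(a_k)\equiv\theta'(a_k)\pmod{m_k}$. By~\eqref{change}, a change of coordinate $u\mapsto u+cu^{k+1}$ turns $\sigma\theta$ into a homomorphism which agrees with $\theta'$ on $a_1,\dots,a_k$. Neither modification affects the invariants, so we can continue by induction.

The $k$th step does not affect dimensions below $2k$. Hence the automorphisms and the coordinate changes converge to an automorphism of $P_q$ and a strict isomorphism. The multiplications are therefore isomorphic by Theorem~\ref{class}.
\end{proof}

\begin{corollary}\label{gener}
For each $q\in\Z$ there is, up to isomorphism, exactly one multiplication $*$ on $W$ which has $q(*)=q$ and admits a generating orientation. For a suitable orientation, $(W_*,F_W)$ is the reduction of $(\MU_*,F_U)$ modulo
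\[
  [M_q]=2q\,\alpha_{11}^2+(4q+1)\,\alpha_{12}.
\]
In particular, for $q=0$ we obtain a multiplication for which the coefficients of $F_W$ generate the polynomial ring $W_*\cong\MU_*/([V])=\Z[a_1,a_3,a_4,\dots]$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{local}. For a normalised generating orientation, $\theta$ is onto and annihilates $[M_q]$. This class is indivisible, so $\MU_*/([M_q])$ is torsion-free and has the ranks of $W_*$. Hence $\ker\theta=([M_q])$.
\end{proof}

\section{Multiplications compatible with $\SU$-bordism}\label{SUsect}

In this section we compute the invariants of the multiplications $*_q$, and show that the resulting obstruction persists whenever the forgetful homomorphism from $\SU$-bordism is multiplicative. Recall that $\Fer$ is the set of Fermat primes greater than~$3$.

\subsection{The $\SU$-bilinear case}

The congruence below is contained in \cite{Bu} and \cite[Lemma~3.11]{CP}. We give a short proof.

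\begin{proposition}\label{bilin}
For any orientation of $(W,*_q)$ and any $k\ge3$, we have
\[
  m_{k-1}n_k\equiv\pm1\pmod{m_k}.
\]
Consequently, $*_q$ is locally generated, $\varepsilon_k(*_q)=\pm\frac12$ if $k+1\in\Fer$, and $\varepsilon_k(*_q)=\pm1$ otherwise.
\end{proposition}

\begin{proof}
We may assume that $k=p^n-1$. The operation $j\theta\colon\MU\to\MU$ preserves the unit. So it expands as $1+\sum_{|\omega|>0}\lambda_\omega S_\omega$ in the Landweber--Novikov operations, with $\lambda_\omega\in\MU_{2|\omega|}$. Apply it to $v_n$. The terms with $0<|\omega|<k$ are decomposable. For $|\omega|=k$, the integer $S_\omega(v_n)$ is a Chern number of $v_n$. It is divisible by $p$, because $F_U$ is isomorphic to the additive law over $H_*(\MU)$. Since $p$ also divides $s_k(\lambda_\omega)$, we obtain
\[
  s_k(\theta(v_n))\equiv s_k(v_n)\pmod{p^2}.
\]
By \eqref{starq}, the number $s_k$ vanishes on the decomposables of $(W_*,*_q)$ for $k\ge3$. Using \eqref{vn} and Theorem~\ref{known}, we get $n_k\,p\,m_{k-1}\equiv\pm p\pmod{p^2}$, as required.

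The group $(\Z/p)^\times/\{\pm1\}$ is trivial for $p\le3$. If $p\ge5$, then $k$ is even. So $m_{k-1}=1$ unless $k$ is a power of $2$, in which case $m_{k-1}=2$. In the latter case $n$ is odd, since $3\nmid k$. The odd number $1+p+\dots+p^{n-1}$ then divides a power of $2$, so $n=1$ and $p\in\Fer$.
\end{proof}

\begin{remark}
By the argument of Corollary~\ref{gener}, at each prime the formal group law of $*_q$ is strictly isomorphic to the reduction of $F_U$ modulo $[M_q]$. Thus $*_q$ and the multiplication of Corollary~\ref{gener} have isomorphic coefficient rings, and their formal groups are isomorphic at every prime. They are distinguished over $\Z$ by the invariants $\varepsilon_{p-1}$, $p\in\Fer$.
\end{remark}

\subsection{The index of the subring generated by the coefficients}

\begin{definition}
A multiplication $*$ on $W$ is \emph{$\SU$-compatible} if $\iota_*\colon\MSU_*\to(W_*,*)$ is a ring homomorphism.
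\end{definition}

Every $\SU$-bilinear multiplication is $\SU$-compatible, but not conversely.

\begin{example}
Let $\psi\colon W\to W$ be the operation $a\mapsto\partial\bigl([\C P^4]\cdot S_{(2)}\partial a\bigr)$. Then $\psi^2=0$ and $\psi\iota=0$. Hence $g=1+\psi$ is an automorphism of $W$ fixing $\iota$, and $a*b=g^{-1}(ga*_0gb)$ is an $\SU$-compatible multiplication. We have $gx_1=x_1$ and $gx_2=x_2$, so
\[
  x_2*x_1=x_2x_1-2S_{(2)}(x_2)\,\partial[\C P^4]\ne x_2x_1 .
\]
By \eqref{starq}, this multiplication is not $\SU$-bilinear.
\end{example}

Put $\rho(d)=0$ for $d<0$, and set
\[
  E_k(d)=\sum_{i\ge1}\rho(d-ik),\qquad
  I(d)=\prod_{p\in\Fer}\Bigl(\frac{p-1}2\Bigr)^{E_{p-1}(d)} .
\]
For example, $I(d)=1$ for $d\le3$, and $I(4),\dots,I(8)$ are $2,2,2,4,16$.

\begin{theorem}\label{index}
For any $\SU$-compatible multiplication on $W$, any orientation and any $d\ge0$, we have
\[
  [W_{2d}:A_{2d}]\ge I(d),
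\]
where the index may be infinite. In particular, $A_{2d}\ne W_{2d}$ for every $d\ge4$. An orientation giving equality for all $d$ exists if and only if the multiplication is isomorphic to an $\SU$-bilinear one.
\end{theorem}

The proof uses two lemmata. Fix an $\SU$-compatible multiplication $*$, and let $q=q(*)$. Recall that $N=\MSU_*\otimes\Q$ is a polynomial ring $\Q[y_2,y_3,\dots]$ with $\dim y_k=2k$, see~\cite{No}. We regard $N$ as a subspace of $W_*\otimes\Q$. It contains $x_2$, and both $*$ and $*_q$ restrict to the usual product on it.

\begin{lemma}\label{compare}
There is a ring map $e\colon(W,*_q)\to(W,*)$ which induces an isomorphism on $W_*\otimes\Q$ and fixes $x_1$ and all elements of~$N$.
\end{lemma}

\begin{proof}
Let $i\colon\Sigma^{-2}\C P^2\to\MSU\wedge\Sigma^{-2}\C P^2=W$ be the inclusion. Define $e$ as the composite
\[
  W=\MSU\wedge\Sigma^{-2}\C P^2\xrightarrow{\ \iota\wedge i\ }W\wedge W\xrightarrow{\ *\ }W .
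\]
The image of $i$ in rational homotopy has basis $1,x_1$. So every element of $W_*\otimes\Q$ is uniquely of the form $s+tx_1$ with $s,t\in N$, and $e(s+tx_1)=s+t*x_1$. Since
\[
  x_1*x_1=(4q+1)x_2=x_1*_qx_1\in N,
\]
the map $e$ is multiplicative on homotopy groups. It is a ring map by Lemma~\ref{detect}.

The ring $P_q\otimes\Q=\Q[x_1,x_3,\dots]$ is a domain. If a nonzero element $s+tx_1$ lay in the kernel of $e$, so would the nonzero element $(s+tx_1)*_q(s-tx_1)$ of $N$. This is impossible. Hence $e$ is injective on $W_*\otimes\Q$, and therefore bijective.
\end{proof}

For $k\ge3$, let $B^{(k)}=W_*\cap\bigl(e(P^{(k-1)})\otimes\Q\bigr)$. This is a subring of $(W_*,*)$ and additively a direct summand. It contains $W_{2i}$ for $i<k$, so it contains all decomposables of dimension $2k$.

\begin{lemma}\label{growth}
The group $W_{2k}/B^{(k)}_{2k}$ is infinite cyclic, generated by $e(x_k)$.
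\end{lemma}

\begin{proof}
By Lemma~\ref{compare}, the group is torsion-free of rank one. If $e(x_k)$ is not a generator, then $e(x_k)\in B^{(k)}+pW_*$ for some prime~$p$. Since $B^{(k)}+pW_*$ is a subring, it contains $e(P^{(k)})$.

Consider the direct summand $D=W_*\cap\Q[y_2,\dots,y_k]$ of $W_*$. The elements $y_2,\dots,y_k$ lie in $P^{(k)}\otimes\Q$, and $P^{(k)}$ is a direct summand, so $D\subset P^{(k)}$. As $e$ is the identity on $D$, we obtain $D\subset B^{(k)}+pW_*$. Reducing modulo $p$, we see that the rank of $D$ is at most the rank of $B^{(k)}$ in each dimension. Hence
\[
  \prod_{i=2}^{k}\frac1{1-t^i}\ \le\ (1+t)\prod_{i=2}^{k-1}\frac1{1-t^i}\qquad\text{for }0<t<1 .
\]
This fails for $t$ close to~$1$.
\end{proof}

Given an orientation of $(W_\Lambda,*)$, we can now define $n_k\in\Lambda$, $k\ge3$, by
\begin{equation}\label{nk}
  \theta(a_k)\equiv n_k\,e(x_k)\quad\text{modulo }B^{(k)}\otimes\Lambda .
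\end{equation}
For $*=*_q$ this agrees with Construction~\ref{eps}. We claim that
\begin{equation}\label{half}
  2n_{p-1}\equiv\pm1\pmod{p\Lambda}\qquad\text{for }p\in\Fer .
\end{equation}
For the image under $e$ of an orientation of $(W,*_q)$, this is Proposition~\ref{bilin}. By \eqref{change} and Lemma~\ref{growth}, any other choice of orientation changes $n_k$ by an element of $m_k\Lambda$, which proves the claim.

\begin{proof}[Proof of Theorem~\ref{index}]
Put $r_k=\theta(a_k)$. The ring $A$ is contained in the subring $A'$ of $(W_*,*)$ generated by $x_1,x_2,r_3,r_4,\dots$. The group $A'_{2d}$ is spanned by the $\rho(d)$ monomials
\[
  x_1^{i_1}x_2^{i_2}r_3^{i_3}r_4^{i_4}\cdots,\qquad i_1\le1,
\]
of dimension $2d$, with products taken with respect to~$*$. Expand them in the rational basis consisting of the elements $e(x_1^{i_1}x_2^{i_2}x_3^{i_3}\cdots)$. Order both families lexicographically, comparing the exponents with the highest index first. By \eqref{nk}, the matrix of the expansion is triangular, with diagonal entries $\prod_{k\ge3}n_k^{i_k}$. The number of basis monomials with $i_k\ge i$ is $\rho(d-ik)$, so the sum of the exponents $i_k$ over all basis monomials is $E_k(d)$.

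If $n_k=0$ for some $k\le d$, the matrix is singular and the index is infinite. Otherwise,
\begin{equation}\label{det}
  [W_{2d}:A_{2d}]\ \ge\ [W_{2d}:A'_{2d}]=[W_{2d}:e(W_{2d})]\prod_{k=3}^{d}|n_k|^{E_k(d)} .
\end{equation}
By \eqref{half}, $|n_{p-1}|\ge\frac{p-1}2$ for $p\in\Fer$. This proves the inequality. For $d\ge4$ we have $E_4(d)\ge\rho(d-4)\ge1$, so $I(d)\ge2$.

If equality holds for all $d$, then \eqref{det} shows that $e$ is onto on homotopy groups. So $e$ is an isomorphism of ring spectra. Conversely, for $*=*_q$ the map $e$ is the identity. By Proposition~\ref{bilin} and Construction~\ref{eps}, there is a normalised orientation with $|n_k|=k/2$ for $k+1\in\Fer$ and $|n_k|=1$ for all other $k\ge3$. For this orientation $A=A'$, and \eqref{det} gives $[W_{2d}:A_{2d}]=I(d)$ for all~$d$.
\end{proof}

\subsection{Inverting primes}

\begin{theorem}\label{loc}
Let $S$ be a set of primes and $\Lambda=\Z[S^{-1}]$. Fix an $\SU$-bilinear multiplication on~$W$.
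\begin{itemize}
\item[(a)] The theory $W_\Lambda$ has a generating orientation if and only if for every $p=2^\ell+1\in\Fer$ there is $r\in S$ with $r^\ell\not\equiv1\pmod p$.
\item[(b)] The theory $W$ has an orientation with $A\otimes\Lambda=W_*\otimes\Lambda$ if and only if for every $p=2^\ell+1\in\Fer$ there is $r\in S\setminus\{p\}$ with $r^\ell\not\equiv1\pmod p$.
\end{itemize}
Both conditions remain necessary for any $\SU$-compatible multiplication.
\end{theorem}

\begin{proof}
Consider an $\SU$-compatible multiplication with a generating orientation over~$\Lambda$. By Lemma~\ref{growth}, the numbers $n_k$ in \eqref{nk} are units of $\Lambda$. Let $p=2^\ell+1\in\Fer$ and $n=n_{p-1}$. Note that $\ell\ge2$ is a power of~$2$.

In case (a) we may assume that $p\notin S$, since otherwise $r=p$ will do. In case (b), $n$ is an integer satisfying \eqref{half} over~$\Z$, so it is prime to~$p$. In both cases $2n\equiv\pm1\pmod p$, and $\pm n$ is a product of integer powers of primes from $S\setminus\{p\}$. If all these primes satisfied $r^\ell\equiv1$, we would get
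\[
  1\equiv(2n)^\ell\equiv2^\ell\equiv-1\pmod p .
\]
This proves necessity.

Now let the multiplication be $*_q$. By Construction~\ref{eps}, it is enough to find a unit of $\Lambda$ in the class of each $n_k$, and in case (b) this unit must be an integer in the class modulo $m_k\Z$. For $k+1\notin\Fer$ we take $\pm1$, by Proposition~\ref{bilin}.

Let $k+1=p=2^\ell+1\in\Fer$, and suppose that $r\in S\setminus\{p\}$ satisfies $r^\ell\not\equiv1\pmod p$. The group $\F_p^\times$ is a cyclic $2$-group. The order of $r$ does not divide $\ell$, so it is a multiple of $2\ell$, which is the order of~$2$. Thus the subgroup generated by $r$ contains $2$ and $-1$, and the class of $n_k$ modulo $p$ contains a positive power of~$r$. This proves (b). In case (a) it remains to consider $r=p$. Then $p\Lambda=\Lambda$, and we take $n_k=1$.
\end{proof}

The second part of the next statement answers the question in the closing remark of~\cite{Ch}.

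\begin{corollary}
Every $\SU$-bilinear multiplication on $W$ has an orientation with $A[\frac13]=W_*[\frac13]$, and an orientation with $A[\frac1{5\cdot17}]=W_*[\frac1{5\cdot17}]$. The latter satisfies $A[\Fer^{-1}]=W_*[\Fer^{-1}]$.
\end{corollary}

\begin{proof}
Let $p=2^\ell+1\in\Fer$. A quadratic nonresidue modulo $p$ has order $2^\ell>\ell$. We have $p\equiv1\pmod4$ and $p\equiv2\pmod3$, so $3$ is a nonresidue by quadratic reciprocity. If $p>5$, then $p\equiv2\pmod5$, so $5$ is a nonresidue. Finally, $17$ is a nonresidue modulo~$5$. Both assertions now follow from Theorem~\ref{loc}\,(b).
\end{proof}

\begin{example}
The set $S=\{2\}$ satisfies (b), which recovers \cite[Theorem~3.13]{CP}. The set $S=\{5\}$ satisfies (a) but not (b): the theory $W[\frac15]$ has a generating orientation, but none that comes from~$W$. The infinite set of all primes congruent to $\pm1$ modulo $5$ satisfies neither condition.
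\end{example}

\end{document}
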